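\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\esf{\mathbb{S}}
\def\M{\mathcal{M}}
\def\e{\varepsilon}
\def\Om{\Omega}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Critical points on convex domains]{Curvature and the number of critical points\\ of solutions to elliptic equations\\ on geodesically convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a point of a complete Riemannian manifold and let $f(q,u)$ be a nonlinearity with $f(p,0)>0$. Under a pointwise condition at $p$, we construct, for each $n\ge2$, arbitrarily small \emph{strictly geodesically convex} domains containing $p$ on which the Dirichlet problem for $-\Delta_gu=f(\cdot,u)$ has a positive stable solution with exactly $2n-1$ critical points. For $f=F(u)$ the condition says that some sectional curvature at $p$ is negative. On surfaces, negative curvature is also necessary: if the Gaussian curvature is nonnegative, every positive semi-stable solution of $-\Delta_gu=F(u)$ on a strictly convex domain has a single critical point, which is nondegenerate. We show that this uniqueness theorem fails in each dimension $d\ge3$, even when the sectional curvature is positive.
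\end{abstract}
\maketitle

\section{Introduction}\label{s1}
Does the convexity of a domain force the positive solutions of an elliptic equation to have only one critical point? We study this question for
\begin{equation}\label{T}
\begin{cases}
-\Delta_g u=f(q,u) & \text{in }\Om,\\
u=0 & \text{on }\partial\Om,
\end{cases}
\end{equation}
on a smooth bounded domain $\Om$ of a complete Riemannian manifold $(\M,g)$ of dimension $d\ge2$. A solution is \emph{stable} (resp.\ \emph{semi-stable}) if the first Dirichlet eigenvalue of $-\Delta_g-f_u(\cdot,u)$ in $\Om$ is positive (resp.\ nonnegative). The torsion function, which corresponds to $f\equiv1$, and the first eigenfunction are both semi-stable. We call $\Om$ \emph{strictly convex} if any two of its points are joined by a minimizing geodesic lying in $\Om$ and the second fundamental form of $\partial\Om$ is positive definite.

We first recall what is known in $\R^d$. For autonomous nonlinearities and symmetric convex domains, a positive answer follows from the work of Gidas, Ni and Nirenberg \cite{gnn}. For the torsion function no symmetry is needed, by Makar-Limanov \cite{ml} and Korevaar and Lewis \cite{kl}. In the plane, Cabr\'e and Chanillo \cite{cc} treated all semi-stable solutions of autonomous equations when the boundary has positive curvature, and vanishing curvature was allowed in \cite{dgm}. In the opposite direction, the torsion function of a domain that is only close to being convex can have any number of maxima \cite{gg,dg}.

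On curved spaces most results concern constant curvature. The theorem of Cabr\'e and Chanillo was carried over to $\esf^2$ and $\mathbb H^2$ in \cite{gp,ggp} by means of Killing fields, under a boundary condition that is weaker than convexity on $\esf^2$ and stronger on $\mathbb H^2$. The paper \cite{ggp} also contains star-shaped domains of these two surfaces, collapsing to geodesic segments, whose torsion functions have at least $n$ maxima. In any dimension, the square root of the torsion function is strictly concave on strictly convex domains of $\esf^d$ \cite{lw} and on small strictly horoconvex domains of $\mathbb H^d$ \cite{zz}. By contrast, the first eigenfunction of a convex domain of $\mathbb H^2$ can have nonconvex level sets \cite{shih} and even two maxima \cite{bcnsww}. For variable curvature, Khan and Nguyen \cite{kn} showed that one negatively curved tangent plane yields convex domains with arbitrarily small fundamental gap. On positively curved surfaces, log-concavity of the first eigenfunction was proved in \cite{kntw} under a restriction involving derivatives of the curvature.

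For general $g$ and $f$, the closest result is due to Enciso, Gladiali and Grossi \cite[Theorem 1.1]{egg}. Near any point $p$ with $f(p,0)>0$ they obtain solutions of \eqref{T} with exactly $2n-1$ critical points. Their domains are star-shaped and \emph{almost} convex: the points with respect to which they fail to be star-shaped fill a fraction of the volume that tends to zero.

Our first aim is to replace almost convexity by strict convexity.

\begin{theorem}\label{T1}
Let $p\in\M$. Suppose that $f$ and $f_u$ are Lipschitz near $(p,0)$, and that $a:=f(\cdot,0)$ is smooth near $p$ with $a(p)>0$. Suppose also that, for some orthonormal $e_0,e_1\in T_p\M$,
\begin{equation}\label{H}
\Sec(e_0,e_1)+a^{1/2}\Hess_g\big(a^{-1/2}\big)(e_0,e_0)<0 .
\end{equation}
Then, for every $n\ge2$ and every neighborhood $O$ of $p$, there is a smooth domain $\Om$ with $p\in\Om\Subset O$ such that:
\begin{itemize}
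\item[a)] Problem \eqref{T} has a positive stable solution with exactly $2n-1$ critical points, all nondegenerate, of which $n$ are maxima and $n-1$ are saddles.
\item[b)] $\Om$ is strictly convex. In particular, it is geodesically star-shaped with respect to each of its points.
\end{itemize}
\end{theorem}

If $f=F(u)$, the assumptions on $f$ are those of \cite{egg}, and \eqref{H} asks for one negatively curved plane at $p$. If $f$ depends on the point, \eqref{H} can hold whatever the curvature; an example is $f=1+x_1^2$ at the origin of $\R^d$.

By \cite{ml,kl,lw}, some hypothesis such as \eqref{H} is unavoidable. Our second result shows that, for autonomous equations on surfaces, negative curvature is exactly what is needed. It extends the theorems of \cite{cc,dgm} to all metrics of nonnegative curvature, with no assumption on symmetries, on the size of the domain or on derivatives of the curvature.

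\begin{theorem}\label{T2}
Let $d=2$ and let $\Om$ be a smooth bounded domain. Assume that the Gaussian curvature satisfies $K\ge0$ in $\Om$, and that the geodesic curvature of $\partial\Om$ satisfies $\kappa\ge0$, $\kappa\not\equiv0$. Let $f=F(u)$ with $F\in C^{1,1}_{\rm loc}(\R)$ and $F(0)\ge0$. Then every positive semi-stable solution $u\in C^2(\overline\Om)$ of \eqref{T} has exactly one critical point, which is a nondegenerate maximum.
\end{theorem}

The two theorems together give a characterization.

\begin{corollary}\label{C}
Let $O$ be an open subset of a complete surface and let $f=F(u)$, with $F\in C^{1,1}_{\rm loc}(\R)$ and $F(0)>0$. The following are equivalent:
\begin{itemize}
\item[i)] $K<0$ at some point of $O$.
\item[ii)] For every $n\ge2$, some strictly convex $\Om\Subset O$ carries a positive stable solution of \eqref{T} with exactly $2n-1$ critical points.
\item[iii)] Some strictly convex $\Om\Subset O$ carries a positive semi-stable solution of \eqref{T} with more than one critical point.
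\end{itemize}
\end{corollary}

This characterization is special to surfaces.

\begin{theorem}\label{T3}
Let $d\ge3$ and let $\M$ be the graph of $\sqrt{1+|x|^2}$, $x\in\R^d$, with the metric induced by Euclidean $\R^{d+1}$, so that $\M$ is complete and has positive sectional curvature. For every $n\ge2$ there is a smooth strictly convex domain of $\M$ whose torsion function has exactly $2n-1$ critical points, all nondegenerate.
\end{theorem}

We do not obtain a necessary and sufficient condition when $d\ge3$ or when $f$ depends on the point, and we make no claim about unstable solutions.

Let us describe the proofs. For Theorems \ref{T1} and \ref{T3} we solve the equation on a thin tube around a geodesic and let $\Om$ be the set where the solution is positive. This way of defining the domain, with a polynomial profile along the axis, comes from \cite{gg,egg}. The use of thin domains to detect a negatively curved plane is taken from \cite{bcnsww,kn}. The rescaling in \cite{egg} is isotropic and erases the curvature. We rescale only the normal directions, so that Jacobi fields survive as the geodesics of the limit geometry.

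For Theorem \ref{T2} no Killing fields are available. We use the $P$-function of $u$ (see \cite{sperb}), whose critical points were studied in \cite{gp}, and follow its gradient lines. When $K\ge0$, each saddle sends a flux $2\pi$ to the maxima. Stability gives a Riccati inequality across these lines, and Euler's formula for plane graphs turns it into an upper bound for the total flux. The two facts are compatible only if there are no saddles.

Section \ref{s2} treats the limit problem and Section \ref{s3} the equation on thin tubes. Theorem \ref{T1} is proved in Section \ref{s4}. Section \ref{s5} contains the flux argument, from which Theorem \ref{T2} and Corollary \ref{C} are deduced in Section \ref{s6}. Theorem \ref{T3} is proved in Section \ref{s7}.

\section{A model domain in $\R^d$}\label{s2}
Put $k:=d-1$, write points of $\R^d$ as $(t,z)\in\R\times\R^k$, and let $Q_L:=[-L,L]\times\overline B_R$, where $B_R\subset\R^k$ is a ball centered at the origin. For $\tau\ge0$ consider the even polynomial
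\[
h_\tau(s):=1-(2n+2)\int_0^s(y^2+\tau^2)\prod_{i=1-n}^{n-1}(y-i\tau)\,dy .
\]
It satisfies
\begin{equation}\label{h}
h_0(s)=1-s^{2n+2},\qquad h_\tau=h_0+O(\tau^2),\qquad h_\tau'(s)=\tau^{2n+1}h_1'(s/\tau),
\end{equation}
where the middle estimate refers to the coefficients. For $\tau>0$ its critical points are the $2n-1$ numbers $i\tau$, $|i|<n$. They are nondegenerate, $n$ being maxima and $n-1$ minima. For small $\tau$ the set $\{h_\tau>0\}$ is an interval close to $(-1,1)$ that contains all of them.

Let $\psi(t)>0$ be a smooth function and $\mathcal R(t)$ a smooth symmetric $k\times k$ matrix, both defined near $t=0$. Set
\begin{equation}\label{hess0}
\Hess_0U:=D^2U-\big(\mathcal R(t)z\cdot\nabla_zU\big)\,dt^2 .
\end{equation}
Along a curve $c(t)=(t,z(t))$ with $z''+\mathcal Rz=0$ we have $(U\circ c)''=\Hess_0U(c',c')$.

\begin{proposition}\label{model}
Assume that $S:=\mathcal R(0)+\frac{\psi''(0)}{\psi(0)}I$ has $S_{11}<0$. For every small $L>0$ there are $R>0$ and a smooth function $U_0$ on $Q_{2L}$ such that:
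\begin{itemize}
\item[i)] $-\Delta_zU_0=\psi^{-2}$, $U_0<0$ on $\partial Q_L$, and $\Om_0:=Q_L\cap\{U_0>0\}$ is connected and contains the origin.
\item[ii)] $U_0$ has exactly $2n-1$ critical points in $Q_L$. They lie in $\Om_0$ and are nondegenerate, with $n$ maxima and $n-1$ saddles.
\item[iii)] $\Hess_0U_0(v,v)<0$ for every nonzero vector $v$ tangent to $\partial\Om_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y$ be the matrix solution of $Y''+\mathcal RY=0$ with $Y(0)=\psi(0)I$ and $Y'(0)=\psi'(0)I$. Take $L$ so small that $Y$ is invertible on $[-2L,2L]$, and let $Z:=Y/\psi$. We use the variable $s:=\int_0^t\psi^{-2}$ and denote $d/ds$ by a dot. Then
\[
Z(0)=I,\qquad \dot Z(0)=0,\qquad \ddot Z(0)=-\psi(0)^4S .
\]
Since $S_{11}<0$, a suitable multiple $B$ of $\diag(1,\eta,\dots,\eta)$, with $\eta>0$ small, satisfies $\tr(BSB)<0$ and $\tr B^2=\frac12$. The positive function $\Lambda:=2\tr\big(BZ^{-1}(BZ^{-1})^T\big)$ then has
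\begin{equation}\label{Lambda}
\Lambda(0)=1,\qquad\dot\Lambda(0)=0,\qquad\ddot\Lambda(0)=4\psi(0)^4\tr(BSB)<0 .
\end{equation}
For small $\delta,\tau>0$, to be fixed in this order, define
\[
m(s):=h_\tau(s/\delta),\qquad U_0:=m-\frac{|BY^{-1}z|^2}{\Lambda}.
\]

\emph{Proof of {\rm i)} and {\rm ii)}.} We have $\Delta_z|BY^{-1}z|^2=\Lambda\psi^{-2}$, which gives the equation. The set $\{U_0>0\}$ is a union of centered ellipsoids over the short interval $\{m>0\}$, so i) holds for large $R$. The equation $\nabla_zU_0=0$ forces $z=0$. On that axis $U_0=m$, the mixed second derivatives vanish and $D_z^2U_0<0$. Hence ii) follows from the properties of $h_\tau$.

\emph{Proof of {\rm iii)}.} Put $\zeta:=Y^{-1}z$ and $\Phi:=-\Lambda U_0=|B\zeta|^2-m\Lambda$. At a point of $\partial\Om_0$, and for $v$ tangent, $\Hess_0\Phi(v,v)=-\Lambda\Hess_0U_0(v,v)$. We must show that this number is positive, which is clear if $dt(v)=0$.

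Otherwise $v$ is proportional to the velocity of a curve $(t,z(t))$ with $z''+\mathcal Rz=0$. Since $\dot\Phi=0$ at the given point, it suffices to prove that $\ddot\Phi>0$ there. The equation of the curve reads $Y\zeta''+2Y'\zeta'=0$, that is,
\[
\ddot\zeta=-2Z^{-1}\dot Z\dot\zeta .
\]
We have $\|BZ^{-1}\dot ZB^{-1}\|\le C|s|$, and $|B\zeta|^2=m\Lambda$ on $\partial\Om_0$. Therefore
\[
\ddot\Phi\ge2|B\dot\zeta|^2-4C|s||B\zeta||B\dot\zeta|-\frac{d^2}{ds^2}(m\Lambda)\ge-G,
\qquad G:=\frac{d^2}{ds^2}(m\Lambda)+C_1s^2m,
\]
with $C_1$ independent of $\delta$ and $\tau$. It remains to arrange that $G<0$ on $\{m\ge0\}$.

For $\tau=0$ we have $\dot m=s\ddot m/(2n+1)$, so
\[
G=m\big(\ddot\Lambda+C_1s^2\big)+\ddot m\Big(\Lambda+\frac{2s\dot\Lambda}{2n+1}\Big).
\]
By \eqref{Lambda} we can fix $\delta$ so that the first bracket is negative and the second is positive on $[-\delta,\delta]$. On this interval $m\ge0$ and $\ddot m\le0$, and they never vanish together. Thus $G<0$ on $[-\delta,\delta]$. By continuity, $G<0$ on $\{m\ge0\}$ for small $\tau>0$ as well.
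\end{proof}

\section{The normal exponential map}\label{s3}
Let $\gamma$ be a unit speed geodesic with $\gamma(0)=p$, and let $E_1,\dots,E_k$ be a parallel orthonormal frame normal to $\gamma$. In the Fermi coordinates $(t,y)\mapsto\exp_{\gamma(t)}\big(\sum y_iE_i(t)\big)$ one has the classical expansions
\[
g_{00}=1-\mathcal R(t)y\cdot y+O(|y|^3),\qquad g_{0i}=O(|y|^2),\qquad g_{ij}=\delta_{ij}+O(|y|^2),
\]
where $\mathcal R(t)$ is the matrix of the Jacobi operator along $\gamma$. In particular $\mathcal R_{11}=\Sec(\gamma',E_1)$. All Christoffel symbols are $O(|y|)$, and $\Gamma^i_{00}=(\mathcal Ry)_i+O(|y|^2)$.

Fix a small $L$ and any $R$. For small $\e>0$ the map
\[
\Psi_\e(t,z):=\exp_{\gamma(t)}\Big(\e\sum_iz_iE_i(t)\Big)
\]
embeds $Q_{2L}$ in $\M$, and we use $(t,z)$ as coordinates. The substitution $y=\e z$ multiplies a Christoffel symbol by $\e$ for each lower normal index and by $\e^{-1}$ for an upper one. Hence, uniformly on $Q_{2L}$ as $\e\to0$,
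\begin{equation}\label{chris}
\Gamma^i_{00}\to(\mathcal Rz)_i\quad(1\le i\le k),\qquad\text{and all other symbols tend to }0 .
\end{equation}
In other words, $\Hess_g$ converges to the operator \eqref{hess0}. The same expansions give
\begin{equation}\label{lap}
\e^2\Delta_g=\Delta_z+\e^2A_\e,
\end{equation}
where $A_\e$ is a second order operator in $(t,z)$ whose coefficients are smooth in $(\e,t,z)$ up to $\e=0$. For $u=\e^2U$ the equation in \eqref{T} becomes
\[
\mathcal E_\e(U):=\e^2\Delta_gU+f(\Psi_\e,\e^2U)=0 .
\]
We measure errors in the norm $\|E\|_*:=\big\||E|+\e|\partial_tE|+|\nabla_zE|\big\|_{L^\infty(Q_{2L})}$.

\begin{proposition}\label{tube}
Let $f$ and $f_u$ be Lipschitz near $\gamma([-2L,2L])\times\{0\}$. Let $\overline U_\e$ be smooth functions, bounded in $C^1(Q_{2L})$, with $\|\mathcal E_\e(\overline U_\e)\|_*=O(\e^N)$ for some $N>2$. Then, for small $\e$, there is $U_\e\in C^{2,1/2}(Q_L)$ with
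\[
\mathcal E_\e(U_\e)=0\ \text{ in }Q_L,\qquad\|U_\e-\overline U_\e\|_{C^2(Q_L)}=O(\e^{N-2}).
\]
If $g$, $f$ and $\overline U_\e$ are invariant under orthogonal transformations of $z$, so is $U_\e$.
\end{proposition}

\begin{proof}
We work in the variables $(\theta,z)=(t/\e,z)$ on the cylinder $\mathcal C:=\R\times\overline B_R$. Let $\mathcal X$ be the space of functions with finite $C^{2,1/2}(\mathcal C)$ norm that vanish on $\partial\mathcal C$. By the maximum principle, with barrier $R^2-|z|^2$, and the Schauder estimates, the flat Laplacian $\Delta:\mathcal X\to C^{0,1/2}(\mathcal C)$ is an isomorphism.

Take $\chi\in C_c^\infty(-2L,2L)$ with $\chi=1$ on $[-L,L]$, and define
\[
\mathcal Tw:=-\Delta^{-1}\Big[\chi(\e\theta)\big(\mathcal E_\e(\overline U_\e+w)-\Delta w\big)\Big]
\]
on the closed unit ball of $\mathcal X$. In the variables $(\theta,z)$ the metric $\e^{-2}g$ differs from the Euclidean one by $O(\e^2)$ in every $C^l$ norm. Thus $\chi(\e^2\Delta_g-\Delta):\mathcal X\to C^{0,1/2}$ has norm $O(\e^2)$. Moreover,
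\[
f\big(\Psi_\e,\e^2(\overline U_\e+w_1)\big)-f\big(\Psi_\e,\e^2(\overline U_\e+w_2)\big)
\]
is the product of $\e^2(w_1-w_2)$ and an average of $f_u$ whose Lipschitz norm is bounded. So $\mathcal T$ has Lipschitz constant $O(\e^2)$, while $\|\mathcal T0\|_{\mathcal X}=O(\e^N)$. It therefore has a unique fixed point $w$, and $\|w\|_{\mathcal X}=O(\e^N)$.

The function $U_\e:=\overline U_\e+w$ solves the equation where $\chi=1$. The estimate follows from $\partial_t=\e^{-1}\partial_\theta$, and the symmetry from the uniqueness of $w$.
\end{proof}

We also need the standard passage from local to global convexity.

\begin{lemma}\label{convex}
Suppose that any two points of $O\subset\M$ are joined by a unique minimizing geodesic of $\M$. If $\Om\Subset O$ is a connected $C^2$ domain whose boundary has positive definite second fundamental form, then $\Om$ is strictly convex.
\end{lemma}

\begin{proof}
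By uniqueness, the geodesic depends continuously on its endpoints. The pairs in $\Om\times\Om$ whose geodesic lies in $\Om$ thus form a nonempty open set. This set is also closed. Indeed, a limit of such geodesics lies in $\overline\Om$, and it cannot touch $\partial\Om$ because a geodesic tangent to $\partial\Om$ leaves $\overline\Om$ at once. Since $\Om\times\Om$ is connected, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}
Shrink $O$ so that Lemma \ref{convex} applies and so that the first Dirichlet eigenvalue of $-\Delta_g$ in $O$ exceeds the supremum of $|f_u|$ on a neighborhood of $\overline O\times\{0\}$. Every small solution on a subdomain of $O$ is then stable.

Choose $\gamma'(0)=e_0$, $E_1(0)=e_1$ and $\psi:=(a\circ\gamma)^{-1/2}$. Condition \eqref{H} says that $S_{11}<0$. Let $L$, $R$ and $U_0$ be given by Proposition \ref{model}, with $\gamma([-2L,2L])\subset O$.

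\emph{Step 1: a solution close to $U_0$.} Write $f(q,u)=a(q)+u\,b(q,u)$, where $b(q,u):=\int_0^1f_u(q,\lambda u)\,d\lambda$ is Lipschitz. Expand
\[
a\circ\Psi_\e=\psi^{-2}+\e a_1+\e^2a_2+O(\e^3).
\]
Let $b_\e(t)$ be a mollification of $b(\gamma(t),0)$ at scale $\sqrt\e$. Then $|b_\e-b(\gamma,0)|\le C\sqrt\e$ and $|\partial_t^ib_\e|\le C\e^{(1-i)/2}$ for $i=1,2,3$. For each $t$, solve in $B_R$, with zero boundary values,
\[
\Delta_zU_1=-a_1,\qquad\Delta_zU_2=-a_2-A_0U_0,\qquad\Delta_zU_3=-U_0 .
\]
These functions are smooth on $Q_{2L}$, and $\overline U_\e:=U_0+\e U_1+\e^2(U_2+b_\e U_3)$ tends to $U_0$ in $C^2$. By \eqref{lap},
\[
\mathcal E_\e(\overline U_\e)=\e^2\big[A_\e\overline U_\e-A_0U_0\big]+\e^2\big[\overline U_\e\,b(\Psi_\e,\e^2\overline U_\e)-U_0b_\e\big]+O(\e^3).
\]
In the norm $\|\cdot\|_*$ the first bracket is $O(\e)$ and the second is $O(\sqrt\e)$. Proposition \ref{tube} with $N=5/2$ gives exact solutions $U_\e\to U_0$ in $C^2(Q_L)$.

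\emph{Step 2: the domain.} Let $\Om:=\Psi_\e(Q_L\cap\{U_\e>0\})$ and $u:=\e^2U_\e\circ\Psi_\e^{-1}$. Zero is a regular value of $U_0$, and $U_0<0$ on $\partial Q_L$. So, for small $\e$, $\Om$ is a $C^{2,1/2}$ domain diffeomorphic to $\Om_0$, with $p\in\Om\Subset O$, and $u$ is a positive stable solution of \eqref{T}. Property a) follows from Proposition \ref{model} ii) and the $C^2$ convergence. By \eqref{chris} and Proposition \ref{model} iii), $\Hess_gu$ is negative definite on $T\partial\Om$ for small $\e$. The second fundamental form of $\partial\Om$ is $-\Hess_gu/|\nabla u|$, so Lemma \ref{convex} gives b). We now fix such an $\e$.

\emph{Step 3: smoothness of the boundary.} If $f$ is smooth, then so are $u$ and $\Om$. In general, mollify $u$ near $\overline\Om$ and let $\Om_i$ be the positivity sets of the mollified functions. These domains are smooth. Moving along a smooth field transversal to $\partial\Om$, we obtain diffeomorphisms $\Theta_i:\overline\Om\to\overline\Om_i$ that tend to the identity in $C^{2,1/4}$.

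Consider $\mathcal G_i(w):=\Delta_{\Theta_i^*g}w+f(\Theta_i,w)\in C^{0,1/4}(\overline\Om)$, for $w\in C^{2,1/4}(\overline\Om)$ close to $u$ and vanishing on $\partial\Om$. Since $f$ and $f_u$ are Lipschitz, $\mathcal G_i(u)\to0$, and $D\mathcal G_i(w)\to\Delta_g+f_u(\cdot,u)$ in operator norm as $i\to\infty$ and $w\to u$. The limit is invertible because $u$ is stable. The contraction principle yields zeros $w_i$ of $\mathcal G_i$ with $w_i\to u$ in $C^2(\overline\Om)$. As $\nabla u\ne0$ on $\partial\Om$, for large $i$ the solution $w_i\circ\Theta_i^{-1}$ is positive, and a) and b) hold on $\Om_i$. \qed

\section{Zeros of vector fields on a disc}\label{s5}
In this section $D$ is a smooth domain of a surface, $\overline D$ is diffeomorphic to a closed disc, and $K\ge0$ in $D$. We orient $D$, denote by $J$ the rotation by $\pi/2$, and let $T$ be the positive unit tangent of $\partial D$, so that $JT$ is the inner normal. We fix a Lipschitz function $V$ such that $-\Delta_g+V$ has positive first Dirichlet eigenvalue in $D$. We study vector fields $X\in C^2(\overline D)$ solving
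\begin{equation}\label{X}
\tr\nabla^2X=VX .
\end{equation}
To such a field we attach the one-form $j_X(v):=\langle\nabla_vX,JX\rangle$. A zero of $X$ is \emph{positive} or \emph{negative} according to the sign of $\det\nabla X$, and \emph{degenerate} if $\det\nabla X=0$.

\begin{proposition}\label{count}
Let $X$ solve \eqref{X}, with $j_X(T)>0$ on $\partial D$ and without degenerate zeros. Let $N_+$ and $N_-$ be the numbers of its positive and negative zeros. If $N_-\ge1$, then $N_+\ge N_-+2$.
\end{proposition}

The proof uses an elementary inequality.

\begin{lemma}\label{cot}
Let $\ell_1,\dots,\ell_r>0$, each at most the sum of the others, and let $\alpha_1,\dots,\alpha_r\in(0,\pi)$. If $\sum\ell_i\cot\alpha_i<0$, then $\sum\alpha_i>\pi$.
\end{lemma}

\begin{proof}
Some angle, say $\alpha_1$, exceeds $\pi/2$. If $\sum\alpha_i\le\pi$, then $\cot\alpha_i\ge-\cot\alpha_1>0$ for $i\ge2$. Hence $\sum\ell_i\cot\alpha_i\ge|\cot\alpha_1|\big(\sum_{i\ge2}\ell_i-\ell_1\big)\ge0$, a contradiction.
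\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
\emph{Step 1: identities.} Away from the zeros write $X=re$ with $r=|X|$, and put $\omega:=\langle\nabla e,Je\rangle=r^{-2}j_X$. This is a connection form, so $d\omega=-K\,dA$. The components of \eqref{X} along $e$ and $Je$ are
\begin{equation}\label{polar}
\Delta_gr=(|\omega|^2+V)\,r,\qquad\dv(r^2\omega^\sharp)=0 .
\end{equation}
Let $W:=J\omega^\sharp$. The form $j_X$ is $C^1$ on $\overline D$ and divergence free, so there is $P\in C^2(\overline D)$ with $\nabla P=Jj_X^\sharp$. We obtain
\begin{equation}\label{W}
\nabla P=r^2W,\qquad\dv W=K\ge0,\qquad\langle W,JT\rangle>0\ \text{ on }\partial D .
\end{equation}
In normal coordinates at a zero, $X=Ax+O(|x|^2)$ and $j_X^\sharp=(\det A)Jx+O(|x|^2)$. Hence $\Hess P=-(\det A)\,g$ there. Positive zeros are thus nondegenerate maxima of $P$, and negative zeros are nondegenerate minima.

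By the assumption on $V$, the solution of $\Delta_g\varphi=V\varphi$ with $\varphi=1$ on $\partial D$ is positive on $\overline D$. Define on $\overline D$ the $C^1$ field and one-form
\[
\Xi:=\tfrac12\nabla|X|^2-|X|^2\,\frac{\nabla\varphi}{\varphi},\qquad\xi:=dA(\Xi,\cdot),
\]
so that $d\xi=\dv\Xi\,dA$. The first equation in \eqref{polar} gives, away from the zeros,
\begin{equation}\label{Xi}
\dv\Xi=r^2|\omega|^2+\Big|\nabla r-r\frac{\nabla\varphi}\varphi\Big|^2=r^2|W|^2+\frac{|\Xi|^2}{r^2}.
\end{equation}
This is a pointwise version of the stability inequality of Sternberg and Zumbrun \cite{sz}.

\emph{Step 2: each negative zero sends a flux $2\pi$ to the positive zeros.} Let $p_-$ be a negative zero. For $t_0$ slightly larger than $P(p_-)$ and $P(p_-)<t\le t_0$, the set $\{P=t\}$ has a small closed component $C_t$ around $p_-$. Parametrize $C_{t_0}$ by $\sigma$ in a circle $\Sigma$. Let $\gamma_\sigma$ be the maximal trajectory of $W$ through the corresponding point, and let $\Gamma(\sigma,t)$ be the point of $\gamma_\sigma$ where $P=t$. Each $\gamma_\sigma$ issues from $p_-$. Since $P$ increases strictly along it, $\Gamma$ is a $C^1$ diffeomorphism from an open subset of $\Sigma\times\R$ onto its image. We orient $\Sigma$ so that $\Gamma$ preserves orientation.

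We have $\partial_t\Gamma=W/(r^2|W|^2)$ and $\partial_\sigma\Gamma\perp W$. With $\lambda:=|\partial_\sigma\Gamma||W|>0$, this gives
\begin{equation}\label{area}
\Gamma^*dA=\frac{\lambda}{r^2|W|^2}\,d\sigma\,dt .
\end{equation}
The flux of $W$ across an arc of a level curve is $\int\lambda\,d\sigma$. Since $\dv W\ge0$, the divergence theorem on coordinate rectangles shows that $\lambda$ is nondecreasing in $t$. Put
\[
\lambda_0(\sigma):=\lim_{t\downarrow P(p_-)}\lambda(\sigma,t),\qquad d\mu:=\lambda_0\,d\sigma .
\]
As $X$ has index $-1$ at $p_-$, the outward flux across $C_t$ is $-\int_{C_t}\omega=2\pi+\int K\,dA$, the last integral being over the interior of $C_t$. Letting $t\downarrow P(p_-)$ we get $\mu(\Sigma)=2\pi$.

Let $\mathsf t(\sigma)\in(0,\infty]$ be the forward existence time of the flow of $W$ from $\Gamma(\sigma,t_0)$. Along the flow $P$ grows at the rate $r^2|W|^2$. Thus \eqref{area} and the monotonicity of $\lambda$ give
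\[
\int_\Sigma\lambda(\sigma,t_0)\,\mathsf t(\sigma)\,d\sigma\le\operatorname{Area}(D),
\]
and $\mathsf t(\sigma)<\infty$ for almost every $\sigma$. By \eqref{W} a trajectory cannot reach $\partial D$. If its existence time is finite, it must therefore converge to a zero of $X$. This zero is not a local minimum of $P$, so it is positive.

For a positive zero $p_+$, let $\Sigma(p_+)$ be the set of $\sigma$ such that $\gamma_\sigma$ ends at $p_+$. It is open, because $p_+$ attracts the gradient flow of $P$. We have shown that these disjoint open sets have total $\mu$-measure $2\pi$.

\emph{Step 3: a Riccati inequality.} Call \emph{connection} a trajectory of $W$ from a negative zero $p_-$ to a positive zero $p_+$, taken with either orientation. It has finite length, since $|\nabla P|\ge c|P-P(p_\pm)|^{1/2}$ near $p_\pm$. For a connection $\gamma$ put $\ell(\gamma):=P(p_+)-P(p_-)>0$, and define $\alpha(\gamma)\in(0,\pi)$ by
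\[
\ell(\gamma)\cot\alpha(\gamma)=-\int_\gamma\xi .
\]
Two distinct connections from $p_-$ to $p_+$ bound a Jordan domain in $D$, so their integrals of $\xi$ differ by at most $\int_D\dv\Xi\,dA$. There are finitely many pairs $(p_-,p_+)$. Hence, for some $\alpha_0>0$ and all connections,
\begin{equation}\label{alpha}
\alpha(\gamma)+\alpha(-\gamma)=\pi,\qquad\alpha(\gamma)\ge\alpha_0 .
\end{equation}

Let $I=[\sigma_1,\sigma_2]\subset\Sigma(p_+)$ be a closed arc. Call \emph{strip} the set $\Gamma\big((\sigma_1,\sigma_2)\times(P(p_-),P(p_+))\big)$. Its oriented boundary is $\gamma_{\sigma_2}-\gamma_{\sigma_1}$. We claim that
\begin{equation}\label{strip}
\alpha(\gamma_{\sigma_2})+\alpha(-\gamma_{\sigma_1})\ge\pi+\mu(I).
\end{equation}
Put $q:=\xi(\partial_t\Gamma)$ and $y(\sigma):=\ell^{-1}\int_{\gamma_\sigma}\xi$, which is the mean value of $q(\sigma,\cdot)$. Since $|q|\le|\Xi|/(r^2|W|)$, formulas \eqref{Xi} and \eqref{area} give
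\[
\Gamma^*d\xi\ge\lambda(1+q^2)\,d\sigma\,dt\ge\lambda_0(1+q^2)\,d\sigma\,dt .
\]
By Stokes' theorem, $\ell\,(y(\sigma'')-y(\sigma'))$ is the integral of $d\xi$ over the strip between $\gamma_{\sigma'}$ and $\gamma_{\sigma''}$. So $y$ is absolutely continuous on $I$, and Jensen's inequality yields
\[
y'\ge\lambda_0(1+y^2)\quad\text{a.e. in }I.
\]
Since $\alpha(\gamma_\sigma)=\frac\pi2+\arctan y(\sigma)$, integration gives $\alpha(\gamma_{\sigma_2})-\alpha(\gamma_{\sigma_1})\ge\mu(I)$. This is \eqref{strip}.

\emph{Step 4: Euler's formula.} By Step 2 we can choose, for each negative zero, finitely many disjoint closed arcs, each contained in some $\Sigma(p_+)$, so that the sum $\mathsf m$ of the $\mu$-measures of all the arcs satisfies
\begin{equation}\label{mass}
\mathsf m>2\pi N_--\alpha_0>0 .
\end{equation}
Identify $\overline D$ with a disc of the plane. Form the plane graph whose vertices are all the zeros of $X$ and whose edges are the trajectories through the endpoints of the chosen arcs. Let $E\ge2$ be the number of edges. By Euler's formula there are at least $E-N_+-N_-+1$ bounded faces. They lie in $D$, and the strip of each chosen arc is one of them.

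For a face $\mathcal F$ let $\partial\mathcal F$ be the set of oriented edges that have $\mathcal F$ on their left, and put $\alpha(\mathcal F):=\sum_{\gamma\in\partial\mathcal F}\alpha(\gamma)$. If $\mathcal F$ is bounded, Stokes' theorem and \eqref{Xi} give
\[
\sum_{\gamma\in\partial\mathcal F}\ell(\gamma)\cot\alpha(\gamma)=-\int_{\mathcal F}\dv\Xi\,dA<0 .
\]
The inequality is strict because $W\ne0$ along the edges. Also $\int_{\partial\mathcal F}dP=0$, so each $\ell(\gamma)$ in this sum is at most the sum of the others. By Lemma \ref{cot}, $\alpha(\mathcal F)>\pi$. For the strips we have the better bound \eqref{strip}, and for the unbounded face $\alpha(\mathcal F)\ge\alpha_0$.

Each oriented edge belongs to exactly one $\partial\mathcal F$. Summing over all faces and using \eqref{alpha},
\[
\pi E\ge\pi(E-N_+-N_-+1)+\mathsf m+\alpha_0 .
\]
With \eqref{mass} this gives $N_++N_--1>2N_-$, as required.
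\end{proof}

To deal with degenerate zeros we shall perturb $X$ among the solutions of \eqref{X}. Put $\mathcal L:=\tr\nabla^2-V$. Kato's inequality $|\nabla|Y||\le|\nabla Y|$ and the assumption on $V$ show that $-\mathcal L$ is positive definite on fields that vanish on $\partial D$. So the Dirichlet problem for $\mathcal L$ is uniquely solvable in $C^{2,1/2}$ and in $W^{2,4}$. The next lemma is a form of the Runge property, proved by the usual duality argument (cf.\ \cite{lax}).

\begin{lemma}\label{runge}
Let $x_0\in D$ and let $I\subset\partial D$ be a nonempty open arc. There is a solution $Y\in C^{2,1/2}(\overline D)$ of \eqref{X} with boundary values compactly supported in $I$ and with any prescribed $Y(x_0)$ and $\nabla Y(x_0)$.
\end{lemma}

\begin{proof}
Otherwise some nonzero linear functional $\mathcal A$ of $(Y(x_0),\nabla Y(x_0))$ vanishes on all such solutions. Since $W^{2,4}\subset C^1$, there is a field $G\in L^{4/3}(D)$ with
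\begin{equation}\label{dual}
\int_D\langle G,\mathcal L\zeta\rangle\,dA=\mathcal A(\zeta)
\end{equation}
for all $\zeta\in W^{2,4}\cap W^{1,4}_0$. Subtracting the solution with the same boundary values, we see that \eqref{dual} also holds for smooth $\zeta$ whose boundary values are compactly supported in $I$.

Let $D'$ be the union of $D$ and a small ball centered on $I$. Extend $V$ boundedly and $G$ by zero. Then $\mathcal LG=0$ in $D'\setminus\{x_0\}$ in the sense of distributions, so $G\in W^{2,2}_{\rm loc}$ there. In a local orthonormal frame, $G$ is a complex function with $|\Delta_gG|\le C(|G|+|\nabla G|)$. Such a function vanishes on a connected open set as soon as it vanishes on a nonempty open subset \cite[Theorem 17.2.6]{hor}. Thus $G=0$ almost everywhere, and \eqref{dual} gives $\mathcal A=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}
By the Gauss--Bonnet theorem $\overline\Om$ has positive Euler characteristic, so it is a closed disc. Elliptic regularity gives $X:=\nabla u\in C^{2,1/2}(\overline\Om)$. The Bochner identity $\tr\nabla^2(\nabla u)=\nabla\Delta_gu+K\nabla u$ shows that $X$ solves \eqref{X} with
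\[
V:=K-F'(u).
\]
Since $K\ge0$ and $u$ is semi-stable, the first eigenvalue of $-\Delta_g+V$ in $\Om$ is nonnegative. Since $F(0)\ge0$, Hopf's lemma gives $X=|X|JT\ne0$ on $\partial\Om$. Hence
\[
j_X(T)=\kappa|X|^2\ge0\quad\text{on }\partial\Om .
\]

Near a point where $\kappa>0$, push $\partial\Om$ inwards by a $C^1$-small amount. We obtain a smooth disc $D\subsetneq\Om$ that contains all the zeros of $X$, such that $j_X(T)\ge0$ on $\partial D$ and $j_X(T)>0$ on the closure of some open arc $I$. By strict domain monotonicity, the first eigenvalue of $-\Delta_g+V$ in $D$ is positive, so Section \ref{s5} applies. By the Poincar\'e--Hopf theorem on $\Om$, the winding number of $X$ along $\partial D$, measured in a global frame, is $1$.

Suppose that $\det\Hess u(x_0)\le0$ at some critical point $x_0$. In a suitable orthonormal basis, $\nabla X(x_0)=\diag(c_1,c_2)$ with $c_1\ge0\ge c_2$. Choose a smooth function $\chi$ on $\partial D$ with $d\chi(T)>0$ on $\partial D\setminus I$. Solve \eqref{X} with boundary values $\chi JX$, and add a solution given by Lemma \ref{runge}. This produces a solution $Y$ with
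\[
Y=\chi JX\ \text{ on a neighborhood of $\partial D\setminus I$ in }\partial D,\qquad Y(x_0)=0,\qquad\nabla Y(x_0)=\diag(1,-1).
\]
Let $X_\e:=X+\e Y$ with $\e>0$. Then $x_0$ is a negative zero of $X_\e$. On $\partial D\setminus I$,
\[
j_{X_\e}(T)=(1+\e^2\chi^2)\,j_X(T)+\e\,d\chi(T)\,|X|^2>0 .
\]
For small $\e$ we also have $j_{X_\e}(T)>0$ on $\overline I$, and the winding number is still $1$. Fix such an $\e$.

By Lemma \ref{runge} and compactness, there is a finite-dimensional space $\mathcal Y$ of solutions whose values span the tangent plane at every point near the zero set of $X_\e$. By the parametric form of Sard's theorem, $X_\e+Y'$ has no degenerate zeros for almost every small $Y'\in\mathcal Y$. For small $Y'$ the strict boundary inequality, the winding number and a negative zero near $x_0$ all persist. So $N_-\ge1$ and $N_+-N_-=1$, which contradicts Proposition \ref{count}.

Hence $\det\Hess u>0$ at every critical point. Each of them has index $1$ and the indices add up to $1$, so there is exactly one. It is the point where $u$ attains its maximum. \qed

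\begin{proof}[Proof of Corollary \ref{C}]
Theorem \ref{T1} shows that i) implies ii), and ii) clearly implies iii). If i) fails, then iii) fails by Theorem \ref{T2}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s7}
For $\eta\ge0$ let $g_\eta$ be the metric induced on $\R^d$ by the graph of $\sqrt{\eta^2+|x|^2}$. For $\eta>0$ it is homothetic to the metric of $\M$. As $\eta\to0$ it converges smoothly, away from the origin, to the cone metric
\[
g=g_0=d\varrho^2+\tfrac12\varrho^2g_{\esf^{d-1}},\qquad\varrho=\sqrt2\,|x| .
\]
Fix a point $p$ with $\varrho=1$. By the smooth convergence, some neighborhood $O$ of $p$ satisfies the hypothesis of Lemma \ref{convex} for all small $\eta$.

It suffices to find a smooth connected $\Om\Subset O$ that has, for the cone metric, positive definite second fundamental form and a torsion function with exactly $2n-1$ critical points, all nondegenerate. Indeed, the torsion functions of $(\Om,g_\eta)$ converge in $C^2(\overline\Om)$, so both properties persist for small $\eta$. The conclusion of the theorem is invariant under homotheties.

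\emph{Step 1: the solution.} Let $\sqrt2\,\vartheta$ be the distance in $\esf^{d-1}$ from the direction of $p$, and put $t:=\varrho\cos\vartheta$, $\rho:=\varrho\sin\vartheta$. Then
\begin{equation}\label{cone}
g=dt^2+d\rho^2+\phi^2g_{\esf^{k-1}},\qquad\frac\phi\rho=\frac{\sin(\sqrt2\,\vartheta)}{\sqrt2\,\sin\vartheta}=1-\frac{\rho^2}{6t^2}+O(\rho^4),
\end{equation}
and $\phi/\rho$ is a smooth function of $(t,\rho^2)$. These are polar Fermi coordinates along the ray through $p$. We use Section \ref{s3} with $\rho=\e|z|$, with $Q_L$ centered at $t=1$, and with $L$ small and $R=2\sqrt k$. On functions that are radial in $z$,
\begin{equation}\label{conelap}
\begin{split}
\e^2\Delta_g&=\Delta_z+\e^2\partial_t^2+(k-1)\Big(\nabla_z\log\frac\phi\rho\cdot\nabla_z+\e^2\Big(\partial_t\log\frac\phi\rho\Big)\partial_t\Big)\\
&=\Delta_z+\e^2\Big(\partial_t^2-\frac{k-1}{3t^2}\,z\cdot\nabla_z\Big)+O(\e^4).
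\end{split}
\end{equation}
Set
\[
\sigma:=\frac{|z|^2}{2k},\qquad\tau:=\e^2,\qquad\delta:=\frac L2,\qquad m(t):=h_\tau\Big(\frac{t-1}\delta\Big),\qquad U_0:=m-\sigma .
\]
Each Taylor coefficient of \eqref{conelap} in $\e^2$ preserves the class of polynomials in $\sigma$ with coefficients smooth in $t$. Moreover $\Delta_z\sigma^{i+1}=\frac{(i+1)(2i+k)}k\sigma^i$. Treating $m$ as a given function, we can therefore find recursively such polynomials $U_1,\dots,U_{2n+2}$, all vanishing at $\sigma=0$, for which $\overline U_\e:=\sum_{i=0}^{2n+2}\e^{2i}U_i$ satisfies
\[
\|\e^2\Delta_g\overline U_\e+1\|_*=O(\e^{4n+6}).
\]
The constants are uniform because all derivatives of $m$ are bounded independently of $\tau$. The first correction solves $\Delta_zU_1=-m''-\frac{2(k-1)}{3t^2}\sigma$, so
\begin{equation}\label{U1}
U_1=-m''\sigma-\frac{c\,\sigma^2}{t^2},\qquad c:=\frac{k(k-1)}{3(k+2)} .
\end{equation}
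Here $c>0$ because $d\ge3$. Proposition \ref{tube} gives a solution $U_\e$ of $-\e^2\Delta_gU_\e=1$, radial in $z$, with
\begin{equation}\label{close}
\|U_\e-\overline U_\e\|_{C^2(Q_L)}=O(\e^{4n+4})=O(\tau^{2n+2}).
\end{equation}
Let $m_0$ denote $m$ for $\tau=0$. Then $U_\e\to m_0-\sigma$ in $C^2$. The limit is negative on $\partial Q_L$ and has zero as a regular value. So, for small $\e$, $\Om:=\Psi_\e(\{U_\e>0\})\Subset O$ is smooth and connected, and $\e^2U_\e$ is its torsion function.

\emph{Step 2: critical points.} The function $U_\e$ is radial in $z$ and $D_z^2U_\e<0$. Its critical points therefore lie on the axis, where the mixed second derivatives vanish. Since $\overline U_\e(t,0)=m(t)$, formulas \eqref{h} and \eqref{close} give
\[
\delta\,\tau^{-2n-1}\,\partial_tU_\e(1+\delta\tau y,0)=h_1'(y)+O(\tau)\quad\text{in }C^1\big(\{|y|\le2/\tau\}\big).
\]
The polynomial $h_1'$ has exactly $2n-1$ real zeros, all simple, and is bounded away from zero outside any neighborhood of them. Hence $U_\e$ has exactly $2n-1$ critical points, all nondegenerate.

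\emph{Step 3: convexity.} Define
\[
G:=mm''+\frac{c\,m^2}{t^2},\qquad H:=m-\e^2G,\qquad\beta:=1+\e^2\Big(m''+\frac{c\,(m+\sigma)}{t^2}\Big).
\]
By \eqref{U1}, $\beta(H-\sigma)=U_0+\e^2U_1+O(\e^4)$. Thus
\begin{equation}\label{def}
-U_\e/\beta=\sigma-H+O(\e^4)\quad\text{in }C^2(Q_L).
\end{equation}
Let $G_0$ be $G$ for $\tau=0$. By \eqref{h}, $H''=m_0''-\e^2G_0''+O(\e^4)$. Since $m_0=1+O(|t-1|^6)$, we have $G_0''(1)=6c>0$. Also $m_0''\le0$, with equality only at $t=1$. It follows that $H''\le-c_1\e^2$ for $|t-1|\le L$, for some $c_1>0$ and all small $\e$.

For a function $\Phi(t,\rho)$ in the warped product \eqref{cone},
\[
\Hess_g\Phi=D^2_{(t,\rho)}\Phi+\phi\,(\phi_t\Phi_t+\phi_\rho\Phi_\rho)\,g_{\esf^{k-1}} .
\]
Taking $\Phi=\sigma-H=\rho^2/(2k\e^2)-H$ and using $\phi_t=O(\rho^3)$, we get
\[
\Hess_g(\sigma-H)=-H''dt^2+\frac1k\Big((d|z|)^2+\big(1+O(\e^2)\big)|z|^2g_{\esf^{k-1}}\Big)\ge c_1\e^2dt^2+\frac{|dz|^2}{2k}.
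\]
By \eqref{chris} the Christoffel symbols in the coordinates $(t,z)$ are bounded. So the error in \eqref{def} changes the Hessian by at most $C\e^4(dt^2+|dz|^2)$. For small $\e$ the defining function $-U_\e/\beta$ of $\Om$ thus has positive definite Hessian, and the second fundamental form of $\partial\Om$ is positive definite. \qed

\end{document}
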